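\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bS}{\mathbb S}
\newcommand{\bL}{\mathbb L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\con}{\mathfrak c}
\DeclareMathOperator{\osc}{osc}

\title[Coarse geometry and functions on nonmetrizable cubes]{Coarse and uniform geometry of Banach spaces of\\ continuous functions on nonmetrizable cubes}
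\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ and $L$ be finite products of compact lines. Suppose that, for some infinite cardinal $\kappa$, the product $K$ has more factors of character above $\kappa$ than $L$ has. We prove that every uniformly continuous map from the unit sphere of $C(K)$ into $C(L)$ brings some pairs of antipodal points arbitrarily close together. A quantitative form of this theorem shows that $C(K)$ embeds into $C(L)$ neither uniformly nor coarsely. For products of ordinal intervals we also prove a converse: when there is no such $\kappa$, the space $C(K)$ has a bi-Lipschitz embedding into a $c_0$-sum of copies of $C(L)$.

This extends the linear non-embedding theorem of Korpalski \cite{Ko25} to nonlinear maps, and a theorem of Pelant, Holick\'y and Kalenda \cite{PHK06} to any number of factors.
\end{abstract}

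\maketitle

\section{Introduction}

By a compact line we mean a linear order whose order topology is compact. This paper concerns the metric geometry of the Banach spaces $C(K_1\times\dots\times K_n)$, where the $K_i$ are compact lines. We ask how much of the product can be recovered once the linear structure is forgotten.

\begin{question}\label{q:main}
Let $K_1,\dots,K_n$ and $L_1,\dots,L_m$ be compact lines, with $m<n$.

Can $C(\prod_{i=1}^n K_i)$ be uniformly homeomorphic to $C(\prod_{j=1}^m L_j)$?

Can the first space be embedded into the second uniformly, or coarsely?
\end{question}

The linear form of this question goes back to Banach's problem on $C([0,1])$ and $C([0,1]^2)$, which Miljutin \cite{Mi66} showed to be isomorphic. Nonmetrizable lines are more rigid. Mart\'inez-Cervantes and Plebanek \cite{MCP19} proved that a product of $n$ of them is not a continuous image of a product of fewer compact lines. Michalak \cite{Mi20} excluded linear embeddings when all the lines are separable and nonmetrizable. Korpalski \cite{Ko25}, continuing work of Semadeni \cite{Se60} and Candido \cite{Ca22}, considered the number $N_\kappa(K)$ of factors of $K$ whose character exceeds an infinite cardinal $\kappa$. Using the Semadeni--Pe\l czy\'nski derivative, he showed that a linear embedding of $C(K)$ into $C(L)$ forces $N_\kappa(K)\le N_\kappa(L)$. Later developments of the linear theory can be found in \cite{Ca26} and \cite{KKM26}.

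The derivative is built from the bidual, and there is no evident way to apply it to a nonlinear map. There is also good reason to expect linear invariants to disappear: by Aharoni's theorem \cite{Ah74}, every separable metric space has a bi-Lipschitz embedding into $c_0$. The closest nonlinear obstructions known to us concern a single factor. Pelant, Holick\'y and Kalenda \cite{PHK06} proved that $C([0,\omega_1])$ does not embed uniformly into any $c_0(\Gamma)$. By a result of Swift \cite{Sw18}, it does not embed there coarsely either. Kalton \cite{Ka11} proved that it does not embed uniformly into $\ell_\infty$.

Our main result, Theorem \ref{t:main}, is an inequality of Borsuk--Ulam type. Suppose that $L$ has $m$ factors and $N_\kappa(K)>N_\kappa(L)$. Then every map $F$ from the unit sphere of $C(K)$ into $C(L)$ satisfies
\[
\inf_{\|x\|=1}\|F(x)-F(-x)\|\le (2^m+m+3)\sup_{\|x-y\|\le\delta}\|F(x)-F(y)\|
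\]
for every $\delta>0$. So Question \ref{q:main} has a negative answer whenever the $K_i$ have uncountable character. Moreover, the list of the uncountable characters of the factors, with repetitions, is both a uniform and a coarse invariant of $C(K)$. In particular, the spaces $C([0,\omega_1]^n)$ form a strictly increasing chain under coarse embeddability. The theorem is proved in ZFC. It allows an additional Cantor cube of any weight in the target, or values in a space with an unconditional basis of any cardinality.

Two embedding results show that this is the right invariant. First, the spaces $C([0,\alpha])$ with $|\alpha|=\kappa$ fall into $\kappa^+$ isomorphism classes \cite{BP60,Ki75}, and yet one of them contains bi-Lipschitz copies of all the others (Theorem \ref{t:ordinals}). It follows that for products of ordinal intervals the numbers $N_\kappa$ decide exactly when $C(K)$ embeds into a $c_0$-sum of copies of $C(L)$, in the bi-Lipschitz, uniform or coarse sense (Theorem \ref{t:class}). Second, uncountable character cannot be weakened to nonmetrizability. If $\bL$ is the lexicographic square, then every $C(\bL^n)$ has a bi-Lipschitz embedding into $C(\bL)$ (Proposition \ref{p:arrow}).

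The idea of the main proof is as follows. A wave of the form $\cos(t_1+\dots+t_n)$ can be turned into its negative by slowly sliding any one of the $n$ variables. A point of $L$ can follow at most $N_\kappa(L)$ of these $n$ motions, so it fails to follow one of them. The use of slowly varying functions indexed by interlacing tuples is in the tradition of \cite{PHK06,Ka07,Ka11}. To make up for the failure of Ramsey's theorem at $\kappa^+$ we reflect a tuple along a chain of elementary submodels, a device familiar from Todor\v cevi\'c's method of side conditions \cite{To89}.

Section \ref{s:objects} prepares the test functions and a lemma on compact lines. Section \ref{s:lip} contains the bi-Lipschitz embeddings, and Section \ref{s:main} the main theorem. In Section \ref{s:remarks} we discuss lines of countable character, including Suslin lines, and state what remains open.

\section{Preliminaries}

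Compact spaces are Hausdorff and Banach spaces are real. We write $S_X$ for the unit sphere of $X$ and $c_0(\Gamma,X_\gamma)$ for the $c_0$-sum of a family of Banach spaces. Finite direct sums carry the maximum norm. The oscillation of a function $f$ on a set $I$ is denoted by $\osc(f,I)$.

For a map $F$ between subsets of Banach spaces put
\[\omega_F(\delta)=\sup\{\|F(x)-F(y)\|\colon \|x-y\|\le\delta\}.\]
The map $F$ is a \emph{uniform embedding} if it is injective and both $F$ and $F^{-1}$ are uniformly continuous. It is a \emph{coarse embedding} if $\omega_F(\delta)<\infty$ for every $\delta$ and $\inf\{\|F(x)-F(y)\|\colon\|x-y\|\ge t\}\to\infty$ as $t\to\infty$. Bi-Lipschitz embeddings are both uniform and coarse.

Throughout, $\kappa$ is an infinite cardinal and $\lambda=\kappa^+$. The character of a compact line $K$ exceeds $\kappa$ if and only if, for some $z\in K$, the cofinality of $(\leftarrow,z)$ or the coinitiality of $(z,\rightarrow)$ exceeds $\kappa$.

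\begin{lemma}\label{l:copy}
If $K_1,\dots,K_n$ are compact lines of character greater than $\kappa$, then $C([0,\lambda]^n)$ is linearly isometric to a subspace of $C(\prod_{i=1}^nK_i)$.
\end{lemma}

\begin{proof}
After reversing the order if necessary, $K_1$ contains a strictly increasing sequence $(k_\xi)_{\xi<\lambda}$. Choose continuous $u_\xi\colon K_1\to[0,1]$ equal to $0$ on $(\leftarrow,k_\xi]$ and to $1$ on $[k_{\xi+1},\rightarrow)$. Let $X$ be a Banach space. To a finite sum $f=c+\sum_\xi c_\xi 1_{(\xi,\lambda]}$ with coefficients in $X$ assign $Uf=c+\sum_\xi c_\xi u_\xi$. Every value of $Uf$ is a convex combination of values of $f$, and $Uf(k_\xi)=f(\xi)$. Hence $U$ extends to an isometric embedding of $C([0,\lambda],X)$ into $C(K_1,X)$. Apply this to each coordinate in turn.
\end{proof}

A compact set $H\sub[-1,1]^\Gamma$ is \emph{hereditary} if $\sigma\cdot 1_A\in H$ for all $\sigma\in H$ and $A\sub\Gamma$. A point is such a space, and so are the cubes $\{0,1\}^\Gamma$ and $[-1,1]^\Gamma$. Another example is the dual ball of a space $X$ with a normalized $1$-unconditional basis indexed by $\Gamma$. Therefore, if $X$ is separable or has an unconditional basis, then $C(L,X)$ is isomorphic to a subspace of $C(L\times H)$ for a hereditary $H$. This includes $C(L,c_0(\Gamma))=c_0(\Gamma,C(L))$.

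The \emph{pieces} of a finite subset $E$ of a line $L$ are the singletons of points of $E$ and the maximal convex subsets of $L\sm E$. Given finite sets $E_j\sub L_j$ for $1\le j\le m$, a \emph{cell} is a product of pieces, one for each $E_j$.

\begin{lemma}\label{l:step}
Let $Z$ be a closed subset of a product $\prod_{j=1}^mL_j$ of compact lines, let $H\sub[-1,1]^\Gamma$ be compact, $f\in C(Z\times H)$ and $\eps>0$. There are finite sets $E_0\sub\Gamma$ and $E_j\sub L_j$, and for each cell $Q$ a polynomial $P_Q$ with rational coefficients in the variables $(\sigma_\gamma)_{\gamma\in E_0}$, such that
\[|f(p,\sigma)-P_Q(\sigma)|\le\eps\quad\text{for }p\in Q\cap Z,\ \sigma\in H.\]
\end{lemma}

\begin{proof}
By the Stone--Weierstrass theorem, $f$ can be approximated by a polynomial in $\sigma$ with coefficients in $C(\prod_jL_j)$. Cover $\prod_jL_j$ by finitely many products of open intervals on which all these coefficients have small oscillation. Let $E_j$ consist of the endpoints used in $L_j$. Each cell lies in a member of the cover, so on each cell we may replace the coefficients by rational constants.
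\end{proof}

We use elementary submodels of $H_\theta$, where $\theta$ is a regular cardinal large enough for the objects under discussion; see \cite{Do88}. A \emph{$\kappa$-chain} is a finite sequence $M_0\in M_1\in\dots\in M_r$ of such models with $|M_i|=\kappa$ and $\kappa+1\sub M_i$. An element of $M_i$ of cardinality at most $\kappa$ is a subset of $M_i$. Consequently $M_{i-1}\sub M_i$, and $M_{i-1}\cap\lambda$ is an ordinal below $\lambda$ which belongs to $M_i$.

\section{Test functions and windows}\label{s:objects}

\subsection{Test functions on $[0,\lambda]^n$}\label{ss:test}
Fix integers $n,h\ge1$ and put $N=2h^2$ and $r=nN$. Define $\psi\colon\bZ\to[0,1]$ and $g\colon\bZ^n\to[-1,1]$ by
\[
\psi(k)=\max\Big\{0,1-\frac{|k-h^2|}{h^2}\Big\},\qquad
g(k)=\cos\Big(\frac{\pi}{h}\sum_{j=1}^nk_j\Big)\prod_{j=1}^n\psi(k_j).
\]
Then $|g(h^2,\dots,h^2)|=1$, and $g(k)=0$ unless $0<k_j<N$ for all $j$. For the unit vectors $e_l\in\bZ^n$ we have
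\begin{equation}\label{e:g}
|g(k-e_l)-g(k)|\le 5/h,\qquad |g(k-he_l)+g(k)|\le 1/h.
\end{equation}

We call the numbers $1,\dots,r$ \emph{levels} and divide them into $n$ consecutive \emph{blocks} of length $N$. For a strictly increasing sequence $a=(a_1,\dots,a_r)$ in $\lambda$ define
\[
x_a(\xi_1,\dots,\xi_n)=g(k_1,\dots,k_n),\quad\text{where }k_j=|\{i\text{ in block }j\colon a_i<\xi_j\}|.
\]
The sets $(a_i,\lambda]$ are clopen, so $x_a\in C([0,\lambda]^n)$. Clearly $\|x_a\|=1$.

We shall compare finitely many of these functions, indexed by the set $V=\{1,\dots,n\}\times\{0,\dots,h\}$. The index $(l,s)$ means that block $l$ is delayed by $s$ steps. Formally, for $v=(l,s)$ the \emph{time} of the $k$th level of block $j$ is
\[
\tau_v\big((j-1)N+k\big)=(j-1)(N+h)+k+
\begin{cases}s&\text{if }j=l,\\ 0&\text{if }j\ne l.\end{cases}
\]
Each $\tau_v$ is strictly increasing. It maps block $j$ into the \emph{$j$th period}, by which we mean the interval $\big((j-1)(N+h),\,j(N+h)\big]$.

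\begin{definition}
A family $(J^v_i)_{v\in V,\,i\le r}$ of points, or of nonempty closed intervals, of a line \emph{follows the schedule} if $J^v_i$ lies strictly to the left of $J^{v'}_{i'}$ whenever $\tau_v(i)<\tau_{v'}(i')$.
\end{definition}

\begin{fact}\label{f:time}
If $(J^v_i)$ follows the schedule and $p$ is a point of the line, then there is an integer $t$ such that $J^v_i$ lies strictly to the left of $p$ when $\tau_v(i)<t$, and strictly to the right of $p$ when $\tau_v(i)>t$.
\end{fact}

Indeed, take the least time of a member that is not strictly to the left of $p$, or a large $t$ if there is no such member.

\begin{lemma}\label{l:wave}
Suppose that the ordinals $a^v_i<\lambda$ follow the schedule. Put $x^v=x_{a^v}$ and $x=x^{1,0}$. Then for all $l\le n$ and $s<h$ the numbers
\[\|x^{l,0}-x\|,\qquad\|x^{l,s+1}-x^{l,s}\|,\qquad\|x^{l,h}+x\|\]
are at most $15n/h$.
\end{lemma}

\begin{proof}
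Fix $\xi\in[0,\lambda]^n$. Let $t_j$ be given by Fact \ref{f:time} for $\xi_j$, and put $k_j=t_j-(j-1)(N+h)$. The number of levels $i$ in block $j$ with $a^{l,s}_i<\xi_j$ is obtained from the $j$th coordinate of $k-se_l$ by subtracting $0$ or $1$ and truncating the result to $[0,N]$. Truncation does not change the value of $g$. So the first inequality in \eqref{e:g} gives
\[|x^{l,s}(\xi)-g(k-se_l)|\le 5n/h\quad\text{for all }(l,s)\in V.\]
As $k$ does not depend on $(l,s)$, the three estimates follow from \eqref{e:g}.
\end{proof}

\subsection{Windows in a compact line}
The next lemma describes how a finite subset of a line lies with respect to a $\kappa$-chain. It is the only place where the character of the target lines enters.

\begin{lemma}\label{l:windows}
Let $M_0\in\dots\in M_r$ be a $\kappa$-chain, $L\in M_0$ a compact line and $E\sub L\cap M_r$ a finite set. There are a finite set $D\sub L\cap M_0$ and finitely many nonempty closed intervals, called \emph{windows}, each with an assigned level in $\{1,\dots,r\}$, with the following properties.
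\begin{enumerate}[(a)]
\item The windows cover $E\sm D$.
\item A window of level $i$ belongs to $M_i$ and is disjoint from $M_{i-1}$. In particular, it lies in a single piece of $D$.
\item Each piece of $D$ either contains at most one window or is \emph{long}. A long piece contains exactly one window of each level. It also has an endpoint $z\in D$, its \emph{anchor}, such that for every $i$ no point of $M_{i-1}$ lies strictly between the window of level $i$ and $z$.
\item Long pieces occur only if $\chi(L)>\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
The endpoints of $L$ belong to $M_0$. For $c\in E\sm M_0$ put
\[u_c=\sup\big(M_0\cap(\leftarrow,c)\big),\qquad v_c=\inf\big(M_0\cap(c,\rightarrow)\big).\]
Choose a finite $D\sub L\cap M_0$ containing $E\cap M_0$ and those points $u_c,v_c$ that belong to $M_0$. Require also that any two points of $E$ separated by a point of $M_0$ are separated by a point of $D$. We put windows only into pieces $I$ of $D$ that contain some $c\in E\sm D$. For such $I$ and $c$ we have $E\cap I\sub[u_c,v_c]$.

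Suppose first that $u_c,v_c\notin M_0$. Then $J=[u_c,v_c]$ misses $M_0$, so $J\sub I$. Let $i$ be least with $J\cap M_i\ne\emptyset$; it exists because $c\in M_r$. The interval $J$ is definable from $L$, $M_0$ and any one of its points, so $J\in M_i$. We make $J$ the only window in $I$, with level $i$.

Suppose now that $z=v_c\in M_0$; the case $u_c\in M_0$ is symmetric. Then $z$ is the right endpoint of $I$ and $[c,z)\cap M_0=\emptyset$. If $(\leftarrow,z)$ had a cofinal subset of cardinality at most $\kappa$, it would have one contained in $M_0$, which is impossible. So its cofinality exceeds $\kappa$, and $\chi(L)>\kappa$. Put
\[z_i=\sup\big(M_i\cap(\leftarrow,z)\big)\quad\text{for }0\le i\le r.\]
Then $z_i<z$, and the supremum is not attained, since $(\leftarrow,z)$ has no largest element. Also $z_{i-1}\in M_i$, so $z_{i-1}<z_i$. We have $E\cap I\sub[z_0,z_r)\sub I$. For $1\le i\le r$ choose $y_i\in M_i\cap[z_{i-1},z_i)$ above all points of $E\cap[z_{i-1},z_i)$. With $[z_{i-1},y_i]$ as its window of level $i$, the piece $I$ is long and has anchor $z$.
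\end{proof}

\section{Bi-Lipschitz embeddings}\label{s:lip}

Before turning to the obstruction, we show what nonlinear maps are able to do. The construction uses truncated bump functions, in the spirit of the proofs of Aharoni's theorem \cite{Ah74,KL08}.

\subsection{A general construction}
Let $\cB$ be the countable family of $1$-Lipschitz functions
\[\varphi(t)=\max\{0,\,2^j-|t-k2^j|\},\qquad j,k\in\bZ,\ |k|\ge2.\]
On a bounded subset of $\bR$, only finitely many members of $\cB$ reach a given positive height. Moreover, if $s\ne t$, then some $\varphi\in\cB$ vanishes at one of these points and is at least $|s-t|/16$ at the other. To see this, assume $|s|\ge|t|$, choose $j$ with $|s-t|/8<2^j\le|s-t|/4$, and let $k$ be an integer nearest to $2^{-j}s$.

\begin{lemma}\label{l:tree}
Let $K$ be a compact space and $\cT$ a family of nonempty subsets of $K$ with $K\in\cT$. Suppose that for each $I\in\cT$ we are given
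\begin{itemize}
\item a family of proper subsets of $I$ belonging to $\cT$, called its children;
\item a closed set $P_I\sub I$ that meets every child and covers $I$ together with the children;
\item a $2$-Lipschitz function $o_I\colon C(K)\to[0,\infty)$.
\end{itemize}
Let $T\colon C(K)\to Y$ be a bounded operator and $A\ge1$. Assume that for all $f,g\in C(K)$ we have $(o_I(f))_I\in c_0(\cT)$ and
\begin{equation}\label{e:osc}
\osc(f-g,I)\le A\big(o_I(f)+o_I(g)+\|T(f-g)\|\big)\quad\text{for }I\in\cT.
\end{equation}
Then $C(K)$ has a bi-Lipschitz embedding into
\[Y\oplus\bR\oplus c_0(\cT)\oplus c_0(\cT\times\cB,C(P_I)).\]
\end{lemma}

\begin{proof}
Fix $p_0\in K$ and put
\[
\Phi(f)=\Big(Tf,\ f(p_0),\ (o_I(f))_I,\ \big(\min\{o_I(f),\varphi\circ f|P_I\}\big)_{I,\varphi}\Big).
\]
This map is Lipschitz. By the first property of $\cB$, its values lie in the required space.

Let $d=\|f-g\|=|f(p)-g(p)|>0$ and $\eta=d/(6A)$. We show that $\|\Phi(f)-\Phi(g)\|\ge\min\{\eta/2,d/32\}$. We may assume that $\|T(f-g)\|<\eta$. Call $I$ \emph{rough} if $\max\{o_I(f),o_I(g)\}\ge\eta$. There are finitely many rough sets, and on all other members of $\cT$ the oscillation of $f-g$ is at most $d/2$. If $K$ is not rough, then $|f(p_0)-g(p_0)|\ge d/2$ and we are done.

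Otherwise start from $K$ and pass to a rough child containing $p$ for as long as possible. We stop at a rough set $I$ such that $p$ lies in $P_I$ or in a child of $I$ that is not rough. In both cases there is $q\in P_I$ with $|f(q)-g(q)|\ge d/2$. If one of $o_I(f),o_I(g)$ is at most $\eta/2$, then these two numbers differ by at least $\eta/2$. If not, choose $\varphi\in\cB$ that vanishes at one of $f(q),g(q)$ and is at least $d/32$ at the other. The coordinate $(I,\varphi)$ then gives the estimate.
\end{proof}

\begin{lemma}\label{l:product}
Let $\Gamma$ be infinite and let $K_i,L_i$ be compact spaces for $i\le n$. If each $C(K_i)$ has a bi-Lipschitz embedding into $c_0(\Gamma,C(L_i))$, then $C(\prod_iK_i)$ has one into $c_0(\Gamma,C(\prod_iL_i))$.
\end{lemma}

\begin{proof}
A bi-Lipschitz embedding $X\to Y$ sending $0$ to $0$ induces, by composition, such embeddings $C(M,X)\to C(M,Y)$ for compact $M$ and $c_0(\Gamma,X)\to c_0(\Gamma,Y)$. Replace the factors one at a time, using $C(M,c_0(\Gamma,Y))=c_0(\Gamma,C(M,Y))$ and $|\Gamma^n|=|\Gamma|$.
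\end{proof}

\subsection{Ordinal intervals}

\begin{theorem}\label{t:ordinals}
For every ordinal $\alpha<\kappa^+$, the space $C([0,\alpha])$ has a bi-Lipschitz embedding into $c_0(\kappa,C([0,\kappa]))$, and hence into $C([0,\kappa\cdot\kappa])$.
\end{theorem}

\begin{proof}
For an interval $I=[\beta,\gamma]\sub[0,\alpha]$ choose a closed set $P_I\sub I$ of order type at most $\kappa+1$ which contains $\beta$, $\gamma$ and a cofinal subset of $[\beta,\gamma)$. The children of $I$ are the intervals $(\xi,\xi']$, where $\xi<\xi'$ are consecutive points of $P_I$ and $\xi'<\gamma$. They are pairwise disjoint, each of them meets $P_I$, and they cover $I\sm P_I$. Let $\cT$ be the tree consisting of $[0,\alpha]$ and its descendants. It has cardinality at most $\kappa$. It has no infinite branch, because maxima decrease along branches.

Put $o_I(f)=\osc(f,I)$ and $T=0$, so that \eqref{e:osc} holds. For $\eps>0$, the sets $I$ with $o_I(f)\ge\eps$ form a subtree of $\cT$. It is finitely branching, since $f$ is a uniform limit of step functions. By K\"onig's lemma it is finite. Thus Lemma \ref{l:tree} applies, and each $C(P_I)$ is isometric to a subspace of $C([0,\kappa])$. Finally, $[0,\kappa\cdot\kappa]$ contains $\kappa$ disjoint clopen copies of $[0,\kappa]$.
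\end{proof}

\section{The antipodal theorem}\label{s:main}

This section is devoted to the following result.

\begin{theorem}\label{t:main}
Let $K=\prod_{i=1}^nK_i$, where $n\ge1$ and the $K_i$ are compact lines of character greater than $\kappa$. Let $L_1,\dots,L_m$ be compact lines, fewer than $n$ of which have character greater than $\kappa$. Let $Z\sub\prod_{j=1}^mL_j$ be closed and let $H\sub[-1,1]^\Gamma$ be a hereditary compact set. Then for every map $F\colon S_{C(K)}\to C(Z\times H)$ and every $\delta>0$,
\[\inf_{\|x\|=1}\|F(x)-F(-x)\|\le(2^m+m+3)\,\omega_F(\delta).\]
\end{theorem}

We first draw the consequences.

\begin{corollary}\label{c:main}
Let $K$ and $L$ be finite products of compact lines and $H$ a hereditary compact set. If $N_\kappa(K)>N_\kappa(L)$ for some infinite $\kappa$, then $C(K)$ does not embed coarsely into $C(L\times H)$, and $S_{C(K)}$ does not embed uniformly into $C(L\times H)$.
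\end{corollary}

\begin{proof}
Passing to a subspace of $C(K)$, we may omit the factors of $K$ of character at most $\kappa$. For a uniform embedding of the sphere, the infimum in Theorem \ref{t:main} is positive, while $\omega_F(\delta)\to0$ as $\delta\to0$. If $F$ is a coarse embedding, apply the theorem to $x\mapsto F(tx)$ with $\delta=1/t$. We get
\[\inf_{\|x\|=t}\|F(x)-F(-x)\|\le(2^m+m+3)\,\omega_F(1),\]
which is false for large $t$.
\end{proof}

Thus, if each of $C(K)$ and $C(L)$ embeds coarsely or uniformly into the other, then every uncountable cardinal is the character of equally many factors of $K$ and of $L$. For ordinal intervals the converse holds as well, up to $c_0$-sums. In the next statement we leave out the countable factors. They would not affect the equivalence, by Aharoni's theorem and Lemma \ref{l:product}.

\begin{theorem}\label{t:class}
Let $\alpha_1\ge\dots\ge\alpha_n$ and $\beta_1\ge\dots\ge\beta_m$ be uncountable ordinals, $K=\prod_i[0,\alpha_i]$ and $L=\prod_j[0,\beta_j]$. The following are equivalent.
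\begin{enumerate}[(i)]
\item $n\le m$ and $|\alpha_i|\le|\beta_i|$ for all $i\le n$.
\item $C(K)$ has a bi-Lipschitz embedding into $c_0(\Gamma,C(L))$ for some $\Gamma$.
\item $C(K)$ embeds coarsely into $c_0(\Gamma,C(L))$ for some $\Gamma$.
\item $S_{C(K)}$ embeds uniformly into $c_0(\Gamma,C(L))$ for some $\Gamma$.
\end{enumerate}
If $\beta_1$ is at least the ordinal product $|\beta_1|\cdot|\beta_1|$, then $c_0(\Gamma,C(L))$ may be replaced by $C(L)$.
\end{theorem}

\begin{proof}
Assume (i) and put $\mu=|\beta_1|$. By Theorem \ref{t:ordinals} and Lemma \ref{l:product}, $C(K)$ has a bi-Lipschitz embedding into $c_0(\mu,C(\prod_{i\le n}[0,|\beta_i|]))$. This space is isometric to a subspace of $c_0(\mu,C(L))$, and to a subspace of $C(L)$ if $\beta_1\ge\mu\cdot\mu$. Clearly (ii) implies (iii) and (iv).

If (i) fails, take $i\le n$ with $i>m$ or $|\beta_i|<|\alpha_i|$, and put $\kappa=\omega$ or $\kappa=|\beta_i|$, respectively. Then $N_\kappa(K)\ge i>N_\kappa(L)$, so (iii) and (iv) fail by Corollary \ref{c:main}.
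\end{proof}

We now prepare the proof of Theorem \ref{t:main}. By Lemma \ref{l:copy} we may assume that $K=[0,\lambda]^n$. Fix an integer $h\ge15n/\delta$ and a rational $\eps>0$, and use the notation of Section \ref{ss:test}. Only the values of $F$ at the functions $\pm x_a$ will be needed. We regard $\lambda,\Gamma,L_1,\dots,L_m$ as pairwise disjoint sets and denote their union by $\Omega$.

Take a $\kappa$-chain $M_0\in\dots\in M_r$ such that $M_0$ contains $F$, $Z$, $H$, $\lambda$, $\Gamma$ and the lines $L_j$. Put $a^*_i=M_{i-1}\cap\lambda$. Then $F(x_{a^*})\in M_r$. By elementarity, the finite sets $E_0,\dots,E_m$ that Lemma \ref{l:step} gives for this function can be chosen inside $M_r$. For $1\le j\le m$ apply Lemma \ref{l:windows} to $E_j$, obtaining a set $D_j$ and windows in $L_j$. Put $D_0=E_0\cap M_0$. For $\gamma\in E_0\cap(M_i\sm M_{i-1})$, declare $\{\gamma\}$ to be a window of level $i$ in $\Gamma$.

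Enumerate all the windows as $J^*_w$, where $w$ runs through a finite set of integers, called \emph{labels}. Each label has a level and a \emph{host}. The host is the piece of $D_j$ containing $J^*_w$ if $J^*_w\sub L_j$, and it is $\Gamma\sm D_0$ if $J^*_w\sub\Gamma$. From now on the labels, their levels and hosts, and the anchors of the long pieces stay fixed, while the windows are allowed to move.

An \emph{entry of level $i$} consists of an ordinal below $\lambda$ and, for each label $w$ of level $i$, a subset $J_w$ of the host of $w$. The set $J_w$, again called a window, must be a nonempty closed interval if the host lies in a line, and a singleton otherwise. Consider a sequence $b=(b_1,\dots,b_r)$ in which $b_i$ is an entry of level $i$. Write $a(b)$ for its sequence of ordinals and $\Gamma(b)$ for the union of its windows in $\Gamma$. A point $p\in Z$ \emph{avoids} $b$ if no coordinate of $p$ lies in a window of $b$. The \emph{address} of such a point records, for each $j$, the piece of $D_j$ containing $p_j$ and the set of labels hosted by that piece whose windows lie to the left of $p_j$. There are finitely many possible addresses.

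The ordinals $a^*_i$ and the windows $J^*_w$ form such a sequence $b^*$, and $b^*_i\in M_i$. By Lemma \ref{l:windows}(a), points that avoid $b^*$ and have the same address lie in the same cell $Q$ of $E_1,\dots,E_m$. To this address assign the polynomial obtained from $P_Q$ by substituting $0$ for the variables from $\Gamma(b^*)=E_0\sm D_0$. To the addresses that do not occur for $b^*$ assign $0$. This defines a function $G$ from addresses to rational polynomials in the variables $(\sigma_\gamma)_{\gamma\in D_0}$.

\begin{definition}
A sequence $b$ as above is a \emph{code} if $a(b)$ is strictly increasing and $f=F(x_{a(b)})$ satisfies the following for all $p\in Z$ and $\sigma,\sigma'\in H$.
\begin{enumerate}
\item[(C1)] If $\sigma$ and $\sigma'$ agree on $D_0\cup\Gamma(b)$, then $|f(p,\sigma)-f(p,\sigma')|\le2\eps$.
\item[(C2)] If $p$ avoids $b$ and has address $u$, and $\sigma$ vanishes on $\Gamma(b)$, then $|f(p,\sigma)-G(u)(\sigma)|\le\eps$.
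\end{enumerate}
\end{definition}

The sequence $b^*$ is a code. The sets $D_j$, the function $G$, and the assignment of levels, hosts and anchors are finite objects built from elements of $M_0$. So they belong to $M_0$, and so does the set of all codes.

We say that an entry \emph{escapes} a finite set $S\sub\Omega$ if
\begin{itemize}
\item its ordinal is larger than all elements of $S\cap\lambda$;
\item its windows are disjoint from $S$;
\item no point of $S$ lies strictly between its window in a long piece and the anchor of that piece.
\end{itemize}
By construction, $b^*_i$ escapes every finite subset of $\Omega\cap M_{i-1}$.

Let $T_r$ be the set of codes. Going downwards, let $T_{i-1}$ consist of the sequences $t$ of length $i-1$ such that for every finite $S\sub\Omega$ there is an entry $e$ escaping $S$ with $t^\frown e\in T_i$.

\begin{lemma}\label{l:reflect}
The empty sequence belongs to $T_0$.
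\end{lemma}

\begin{proof}
All the sets $T_i$ belong to $M_0$, and $b^*\in T_r$. Suppose that $b^*|i\in T_i$ but $t=b^*|(i-1)\notin T_{i-1}$. Since $t\in M_{i-1}$, some finite set $S\in M_{i-1}$ witnesses that $t\notin T_{i-1}$. But $b^*_i$ escapes $S$, a contradiction. So $b^*|i\in T_i$ for all $i$.
\end{proof}

\begin{lemma}\label{l:family}
There are codes $b^v$, $v\in V$, such that
\begin{enumerate}[(a)]
\item their ordinals follow the schedule;
\item in each long piece their windows follow the schedule, when the piece is ordered towards its anchor;
\item if $v\ne v'$, then every window of $b^v$ is disjoint from every window of $b^{v'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $t\in T_{i-1}$. An entry escaping $S\cup S'$ escapes both $S$ and $S'$. So there is an ultrafilter $\cU_t$ on $\{e\colon t^\frown e\in T_i\}$ such that each finite $S\sub\Omega$ is escaped by $\cU_t$-almost all $e$.

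For each label $w$ hosted in a line and each $t\in\bigcup_iT_i$ we define a point $\ell_w(t)$ of that line. If the length of $t$ is at least the level of $w$, then $\ell_w(t)$ is the left endpoint of the window $J_w$ of $t$. For shorter $t$ put, by downward recursion,
\[\ell_w(t)=\lim_{e\to\cU_t}\ell_w(t^\frown e).\]
The limit exists by compactness. Note that this formula holds for all $t$ of length less than $r$.

We build the codes simultaneously, starting from empty sequences. We go through the pairs $(v,i)$ in the order of increasing $\tau_v(i)$, breaking ties arbitrarily, and at the step $(v,i)$ we choose the entry $b^v_i$. Denote by $t^v\in\bigcup_iT_i$ the part of $b^v$ constructed so far. We maintain the following condition.
\begin{itemize}
\item[$(*)$] If $v\ne v'$, then no window of $t^{v'}$ contains any of the points $\ell_w(t^v)$.
\end{itemize}

At the step $(v,i)$, let $S$ consist of all ordinals chosen so far, all endpoints of the windows chosen so far (including the points of the windows in $\Gamma$), and all current points $\ell_w(t^{v'})$, $v'\in V$. Almost every $e$, with respect to $\cU_{t^v}$, escapes $S$. In each line, the windows of the sequences $t^{v'}$ with $v'\ne v$ have a closed union, which by $(*)$ contains no $\ell_w(t^v)$. So for almost every $e$ it contains no $\ell_w({t^v}^\frown e)$ either. Choose $b^v_i=e$ with both properties. Then $(*)$ is preserved.

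Conditions (a) and (b) hold because each entry escapes the ordinals and endpoints chosen earlier. The same reason gives (c) for windows in $\Gamma$. If two closed intervals meet, then one contains the left endpoint of the other. Hence $(*)$ gives (c) for windows in the lines.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
We may assume that $\Delta=\omega_F(\delta)$ is finite. Take the codes from Lemma \ref{l:family}, and put $x^v=x_{a(b^v)}$, $f^v=F(x^v)$ and $x=x^{1,0}$. By Lemma \ref{l:wave} and the choice of $h$,
\begin{equation}\label{e:steps}
\|f^{l,0}-F(x)\|\le\Delta,\quad\|f^{l,s+1}-f^{l,s}\|\le\Delta,\quad\|f^{l,h}-F(-x)\|\le\Delta
\end{equation}
for all $l\le n$ and $s<h$. Fix $(p,\sigma)\in Z\times H$. We estimate $F(x)-F(-x)$ at this point.

For each $j$ such that $p_j$ lies in a long piece, apply Fact \ref{f:time} to $p_j$ and the windows in that piece, obtaining an integer $t_j$. By Lemma \ref{l:windows}(d) there are fewer than $n$ such $j$. So we can fix $l\le n$ such that the $l$th period contains none of the $t_j$.

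\medskip
\noindent\textsc{Claim.} \emph{The point $p$ has at most $2^m$ different addresses with respect to those codes $b^{l,0},\dots,b^{l,h}$ that it avoids.}
\medskip

It suffices to show that each coordinate $p_j$ contributes at most two possibilities. This is clear if the piece containing $p_j$ hosts at most one label. Suppose that the piece is long. For a level $i$ outside block $l$, the time $\tau_{l,s}(i)$ does not depend on $s$. For $i$ in block $l$, it stays in the $l$th period, which does not contain $t_j$. Therefore the sign of $\tau_{l,s}(i)-t_j$ is independent of $s$, and it is zero for at most one $i$. For every other $i$, this sign determines on which side of $p_j$ the window of level $i$ lies. This proves the claim.

\medskip
Let $\sigma'$ be obtained from $\sigma$ by putting $0$ on the sets $\Gamma(b^{l,s})$ with $0<s<h$. Since $H$ is hereditary, $\sigma'\in H$. Write $y_s=f^{l,s}(p,\sigma')$. By Lemma \ref{l:family}(c) and (C1),
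\begin{equation}\label{e:ends}
|y_0-f^{l,0}(p,\sigma)|\le2\eps,\qquad|y_h-f^{l,h}(p,\sigma)|\le2\eps.
\end{equation}
By Lemma \ref{l:family}(c) again, each coordinate of $p$ lies in a window of at most one code. So (C2) applies to $b^{l,s}$ and $(p,\sigma')$ for all $s$ except $0$, $h$ and at most $m$ other values. Put $R=2^m+m+2$. By the claim there are numbers $y'_0,\dots,y'_h$, taking at most $R$ distinct values, with $|y_s-y'_s|\le\eps$.

By \eqref{e:steps}, consecutive numbers $y'_s$ differ by at most $\Delta+2\eps$. After erasing loops from this sequence, we can pass from $y'_0$ to $y'_h$ in at most $R-1$ such steps. Hence
\[|y_0-y_h|\le(R-1)\Delta+2R\eps.\]
Together with \eqref{e:steps} and \eqref{e:ends}, this gives
\[|F(x)(p,\sigma)-F(-x)(p,\sigma)|\le(R+1)\Delta+(2R+4)\eps.\]
The function $x$ does not depend on $(p,\sigma)$, so the same bound holds for $\|F(x)-F(-x)\|$. Since $\eps$ was arbitrary, the theorem follows.
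\end{proof}

\section{Remarks and problems}\label{s:remarks}

We close with two examples, which show that Question \ref{q:main} can have either answer for lines of countable character, and with some open problems.

\subsection{The double arrow and the lexicographic square}
Let $\bL$ be $[0,1]^2$ with the lexicographic order. It contains the double arrow space $\bS=((0,1]\times\{0\})\cup([0,1)\times\{1\})$. Both lines are first countable and nonmetrizable.

\begin{proposition}\label{p:arrow}
For every $n$, the spaces $C(\bS^n)$ and $C(\bL^n)$ have bi-Lipschitz embeddings into $c_0(\con)$, and hence into $C(\bL)$.
\end{proposition}

\begin{proof}
We apply Lemma \ref{l:tree} to the family $\cT$ of dyadic clopen intervals of $\bS$. The children of $I$ are its two halves, and $P_I$ consists of their maxima. Define $T\colon C(\bS)\to c_0((0,1))$ by $Tf(t)=f(t,1)-f(t,0)$. Let $o_I(f)$ be the distance from $f|I$ to the set of continuous step functions on $I$ with at most one jump. If $f$ is a step function, then $o_I(f)=0$ for all but finitely many $I$. As $o_I$ is $1$-Lipschitz, $(o_I(f))_I\in c_0(\cT)$ for every $f$.

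Suppose that $u,v$ are step functions on $I$ with at most one jump each, and put $c=\|f|I-u\|+\|g|I-v\|$. Then $u-v$ has at most two jumps, each of size at most $\|T(f-g)\|+2c$. Thus $\osc(f-g,I)\le2\|T(f-g)\|+6c$, and \eqref{e:osc} holds with $A=6$. So $C(\bS)$ has a bi-Lipschitz embedding into $c_0(\con)$.

The operator $f\mapsto\big(f|\bS,(f(t,\cdot)-f(t,0))_{t\in[0,1]}\big)$ is an isomorphic embedding of $C(\bL)$ into $C(\bS)\oplus c_0(\con,C([0,1]))$. By Aharoni's theorem, $C(\bL)$ also has a bi-Lipschitz embedding into $c_0(\con)$. Lemma \ref{l:product} takes care of the powers. Finally, $\bL$ has $\con$ disjoint nonempty open sets, so $C(\bL)$ contains $c_0(\con)$.
\end{proof}

\subsection{Suslin lines}
Here a Suslin line is a compact line that is ccc and not separable. Such a line is first countable, but it acquires a point of uncountable character in a forcing extension. This is enough for our argument.

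\begin{proposition}
Let $S$ be a Suslin line and let $L$ be a product of $m<n$ compact lines. Then $C(S^n)$ embeds into $C(L)$ neither coarsely nor uniformly.
\end{proposition}

\begin{proof}
It suffices to prove the inequality of Theorem \ref{t:main} for a map $F$ from the unit sphere of $C(S^n)$ into $C(L)$. The line $S$ is nonseparable and has only countably many isolated points. So we can recursively choose intervals $[p_\xi,q_\xi]$, $\xi<\omega_1$, with $(p_\xi,q_\xi)\ne\emptyset$, none of which contains an earlier endpoint. Any two are disjoint or nested. Under inclusion they form an uncountable ccc partial order, so some condition forces the generic filter to be uncountable. In the corresponding extension $\omega_1$ is preserved, and the left endpoints of the generic intervals form a strictly increasing $\omega_1$-sequence in $S$.

Work in that extension. Use this sequence, and functions $u_\xi$ from the ground model, to define the map $U$ of Lemma \ref{l:copy}. It sends the set of functions $\pm x_a$ isometrically into the ground model sphere of $C(S^n)$, since each $Ux_a$ involves only finitely many $u_\xi$. Let $\widetilde L$ be the product of the Dedekind completions of the factors of $L$. The set $L$ is dense in $\widetilde L$, and a finite cover of $L$ by products of open intervals gives a cover of $\widetilde L$ with the same endpoints. Hence each ground model element of $C(L)$ extends to an element of $C(\widetilde L)$ with the same norm.

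The proof of Theorem \ref{t:main} uses only the values at the functions $\pm x_a$. It therefore applies to $F\circ U$, with $\kappa=\omega$ and $Z=\widetilde L$. The resulting vectors $Ux_a$ belong to the ground model and give the required inequality there.
\end{proof}

\begin{question}
For which first countable compact lines $K$ does $C(K)$ embed coarsely into some $c_0(\Gamma)$?
\end{question}

\subsection{Semadeni's space}
The $c_0$-sum in Theorem \ref{t:class} hides the number of points of a given character. This number is what Semadeni \cite{Se60} used to distinguish $C([0,\omega_1])$ from its square, and our method does not detect it.

\begin{question}
Does $C([0,\omega_1])\oplus C([0,\omega_1])$ embed coarsely into $C([0,\omega_1])$? Are these two spaces uniformly homeomorphic?
\end{question}

\begin{thebibliography}{KKM26}

\bibitem[Ah74]{Ah74} I. Aharoni, \emph{Every separable metric space is Lipschitz equivalent to a subset of $c_0^+$}, Israel J. Math. 19 (1974), 284--291.

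\bibitem[BP60]{BP60} C. Bessaga and A. Pe\l czy\'nski, \emph{Spaces of continuous functions (IV)}, Studia Math. 19 (1960), 53--62.

\bibitem[Ca22]{Ca22} L. Candido, \emph{On the Semadeni derivative of Banach spaces $C(K,X)$}, Studia Math. 266 (2022).

\bibitem[Ca26]{Ca26} L. Candido, \emph{Derivatives of tensor products and applications to spaces $C(K^n,X)$}, arXiv:2606.10831.

\bibitem[Do88]{Do88} A. Dow, \emph{An introduction to applications of elementary submodels to topology}, Topology Proc. 13 (1988), 17--72.

\bibitem[Ka07]{Ka07} N. J. Kalton, \emph{Coarse and uniform embeddings into reflexive spaces}, Q. J. Math. 58 (2007), 393--414.

\bibitem[Ka11]{Ka11} N. J. Kalton, \emph{Lipschitz and uniform embeddings into $\ell_\infty$}, Fund. Math. 212 (2011), 53--69.

\bibitem[KL08]{KL08} N. J. Kalton and G. Lancien, \emph{Best constants for Lipschitz embeddings of metric spaces into $c_0$}, Fund. Math. 199 (2008), 249--272.

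\bibitem[Ki75]{Ki75} S. V. Kislyakov, \emph{Classification of spaces of continuous functions of ordinals}, Siberian Math. J. 16 (1975), 226--231.

\bibitem[Ko25]{Ko25} M. Korpalski, \emph{Semadeni--Pe\l czy\'nski derivative and Banach spaces of continuous functions on nonmetrizable cubes}, arXiv:2502.16981.

\bibitem[KKM26]{KKM26} M. Korpalski, P. Koszmider and W. Marciszewski, \emph{Counting spaces of functions on separable compact lines}, arXiv:2602.09143.

\bibitem[MCP19]{MCP19} G. Mart\'inez-Cervantes and G. Plebanek, \emph{The Marde\v si\'c conjecture and free products of Boolean algebras}, Proc. Amer. Math. Soc. 147 (2019), 1763--1772.

\bibitem[Mi20]{Mi20} A. Michalak, \emph{On Banach spaces of continuous functions on finite products of separable compact lines}, Studia Math. 251 (2020), 247--275.

\bibitem[Mi66]{Mi66} A. A. Miljutin, \emph{Isomorphism of the spaces of continuous functions over compact sets of the cardinality of the continuum}, Teor. Funkci\u\i\ Funkcional. Anal. i Prilo\v zen. 2 (1966), 150--156.

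\bibitem[PHK06]{PHK06} J. Pelant, P. Holick\'y and O. F. K. Kalenda, \emph{$C(K)$ spaces which cannot be uniformly embedded into $c_0(\Gamma)$}, Fund. Math. 192 (2006), 245--254.

\bibitem[Se60]{Se60} Z. Semadeni, \emph{Banach spaces non-isomorphic to their Cartesian squares. II}, Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys. 8 (1960), 81--84.

\bibitem[Sw18]{Sw18} A. Swift, \emph{On coarse Lipschitz embeddability into $c_0(\kappa)$}, Fund. Math. 241 (2018), 67--81.

\bibitem[To89]{To89} S. Todor\v cevi\'c, \emph{Partition problems in topology}, Contemp. Math. 84, Amer. Math. Soc., Providence, 1989.

\end{thebibliography}

\end{document}
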